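\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Haf}{\operatorname{Haf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\begin{document}

\begin{frontmatter}

\title{Optimal Anticoncentration Exponents\\for the Permanent}
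\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be an $n\times n$ matrix whose independent entries have no atom
heavier than $p$. Because a row may vanish, $\Per(M_n)$ can have an atom of
mass $p^n$. For unimodal integer entries we prove the matching bound
$$
\sup_z\Prob\bigl(\Per(M_n)=z\bigr)\le p^{(1-o(1))n}
\qquad(p\to0),
$$
uniformly in $n$. For arbitrary entries, the same bound holds up to a factor
$n^3$ as $p\to1$. For i.i.d.\ mixtures of discrete Gaussians, the exponential
rate is exactly $p^n$ for every $p$. We also obtain exponential
anticoncentration of the hafnian, and the Bateman--Horn asymptotic for prime
values of the permanent. The proof contracts all entries continuously to zero
and bounds the logarithmic derivative of the probability that all minors of a
given order vanish.
\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

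Point probabilities of determinants and permanents are a central subject of
combinatorial random matrix theory; see the survey~\cite{Vu2021}. For a real
random variable $X$, write
\[
 Q(X):=\sup_{z\in\R}\Prob(X=z).
\]
Let $M_n=(\xi_{ij})_{1\le i,j\le n}$ have independent real entries, and
consider
\[
 \Per(M_n)=\sum_{\sigma\in\mathbb S_n}\prod_{i=1}^n\xi_{i,\sigma(i)}.
\]
Tao and Vu~\cite{TaoVu2009} showed that for uniform signs the permanent
vanishes with probability at most $n^{-c}$. The first exponential bound is due
to Hunter, Kwan, and Sauermann.

\begin{theorem}[\cite{HKS2025}]\label{thm:HKS}
For every $0<p<1$ there is $c_p>0$ such that, if $Q(\xi_{ij})\le p$ for all
$i,j$, then
\[
 Q\bigl(\Per(M_n)\bigr)\le e^{-c_pn}.
\]
\end{theorem}

They noted that a row can vanish with probability $p^n$, which forces
$c_p\le\log(1/p)$. Their theorem leaves open how close the true exponent is to
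this value.

For the determinant, the corresponding question has a long history. Bourgain,
Vu, and Wood~\cite{BVW2010} bounded the singularity probability by
$(\sqrt p+o(1))^n$ for entries in a fixed finite set. For a fixed finitely
supported i.i.d.\ law, the sharp rate is known from
\cite{Tikhomirov2020,JSS2021,HSW2026}. For entries uniform on
$\{-H,\dots,H\}$, Katznelson~\cite{Katznelson1993} found the order
$H^{-n}\log H$ when $n$ is fixed. Karingula and
Lovett~\cite{KarLov2021} obtained $H^{-cn}$, with an unspecified absolute
constant $c>0$, when $n$ and $H$ both grow. These works use kernels and spans,
which have no counterpart for the permanent. Recent progress on permanents
includes anticoncentration for continuous Gaussian
entries~\cite{KoehlerLeung2026} and exponential equidistribution over finite
fields of odd order~\cite{KS2026}.

To reach the exponent $\log(1/p)$, one has to gain a factor close to $p$ from
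each of the $n$ rows, while admitting no exceptional event much likelier than
a single zero row. Our main result does this at both ends of the range of $p$.
An integer-valued random variable $X$ is \emph{unimodal} if
$m\mapsto\Prob(X=m)$ is nondecreasing up to some integer and nonincreasing
from there on.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0<p<1$, and suppose that $Q(\xi_{ij})\le p$ for all $i,j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\ge1/2$, then
\begin{equation}\label{eq:main-general}
 Q\bigl(\Per(M_n)\bigr)\le n^3\bigl(1+2p(1-p)\bigr)^{-n/2}.
\end{equation}
\item If the entries are integer-valued and unimodal, then
\begin{equation}\label{eq:main-unimodal}
 Q\bigl(\Per(M_n)\bigr)\le n^3(2p)^n\log^{n+1}(e/p).
\end{equation}
\end{enumerate}
Both bounds also hold for $\det(M_n)$.
\end{theorem}

Define the optimal exponent
\[
 c(p):=\liminf_{n\to\infty}\Bigl(-\frac1n\log\sup Q\bigl(\Per(M_n)\bigr)\Bigr),
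\]
where the supremum is over all matrices allowed in Theorem~\ref{thm:HKS}.
Define $c_{\mathrm{uni}}(p)$ in the same way using only unimodal entries.

\begin{corollary}\label{cor:two-sided}
We have
\[
 \lim_{p\to1}\frac{c(p)}{\log(1/p)}
 =\lim_{p\to0}\frac{c_{\mathrm{uni}}(p)}{\log(1/p)}=1.
\]
If the entries are uniform on $\{-H,\dots,H\}$ and $m=2H+1$, then for all
$n\ge2$ and $H\ge1$,
\begin{equation}\label{eq:two-sided}
 m^{-n}\le Q\bigl(\Per(M_n)\bigr)\le\Bigl(\frac{6\log^2(em)}{m}\Bigr)^n.
\end{equation}
The bounds \eqref{eq:two-sided} also hold for $\det(M_n)$.
\end{corollary}

\begin{proof}
The two-sided geometric law with mass $p$ at zero is unimodal, and it produces
a zero first row with probability $p^n$. Hence both exponents are at most
$\log(1/p)$. Theorem~\ref{thm:main} gives
\[
 c(p)\ge\tfrac12\log\bigl(1+2p(1-p)\bigr)\quad(p\ge\tfrac12),
 \qquad
 c_{\mathrm{uni}}(p)\ge\log\frac{1}{2p\log(e/p)},
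\]
and the two limits follow. The lower bound in \eqref{eq:two-sided} again comes
from a zero row. The upper bound follows from \eqref{eq:main-unimodal} with
$p=1/m$, because $n^3\le3^n$ and $n+1\le2n$.
\end{proof}

In particular, the constant in the bound of Karingula and Lovett can be taken
to be $1-o(1)$ as $H\to\infty$, uniformly in $n$.

For one class of laws we obtain the exact base for every $p$. An
integer-valued random variable $Y$ is a \emph{Gaussian mixture} if
\begin{equation}\label{eq:def-mixture}
 \Prob(Y=m)=\int_{[0,1)}w^{m^2}\,d\lambda(w),\qquad m\in\Z,
\end{equation}
for a positive measure $\lambda$, with the convention $0^0=1$. Centered
discrete Gaussians and two-sided geometric laws are examples.

\begin{theorem}\label{thm:mixture}
Let $n\ge2$, and let the entries of $M_n$ be independent copies of a Gaussian
mixture $Y$ with $\Prob(Y=0)=p$. Then
\[
 p^n\le Q\bigl(\Per(M_n)\bigr)\le(n-1)^2\bigl(1+n\log(1/p)\bigr)p^n.
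\]
\end{theorem}

The argument extends to the hafnian of a symmetric $2n\times2n$ matrix $A$.
This is the sum $\Haf(A)$, over all perfect matchings of $[2n]$, of the
product of the entries on the matching. Its anticoncentration for continuous
Gaussian entries was proved in~\cite{Zhao2026,Pant2026}. The next theorem is
the analogue of Theorem~\ref{thm:HKS}.

\begin{theorem}\label{thm:hafnian}
Let $A$ be a symmetric $2n\times2n$ matrix whose entries above the diagonal
are independent and have no atom heavier than $p<1$. If $p\ge1/2$, then
\[
 Q\bigl(\Haf(A)\bigr)\le(2n-1)\bigl(1+2p(1-p)\bigr)^{-n/2}.
\]
If these entries are integer-valued and unimodal, then for every $p$,
\[
 Q\bigl(\Haf(A)\bigr)\le(2n-1)\bigl(2p\log(e/p)\bigr)^n.
\]
Both bounds also hold for the Pfaffian of a skew-symmetric matrix.
\end{theorem}

For example, the number of perfect matchings of the random graph $G(2n,1/2)$
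takes any given value with probability at most $(2n-1)(2/3)^{n/2}$.

The proof of Theorem~\ref{thm:main}(ii) bounds the $L^1$ norm of the
characteristic function of the permanent. For fixed $n$ this bound is within
a power of a logarithm of the smallest possible value, which is enough to
count primes.

\begin{theorem}\label{thm:primes}
Fix $n\ge2$, and let the entries of $M_n$ be uniform on $\{-H,\dots,H\}$. For
a prime $\ell$, let $\delta_\ell$ be the proportion of $n\times n$ matrices
over $\F_\ell$ with zero permanent. As $H\to\infty$,
\[
 \Prob\bigl(\abs{\Per(M_n)}\text{ is prime}\bigr)
 =\frac{1+o(1)}{n\log H}\prod_\ell\frac{1-\delta_\ell}{1-1/\ell},
\]
and the product converges to a positive number.
\end{theorem}

This is the multivariate Bateman--Horn conjecture for the permanent.
Kotsovolis and Woo~\cite{KW2023} treated the determinant by homogeneous
dynamics. The general theorem of Destagnol and Sofos~\cite{DS2019} requires a
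number of variables exponential in the degree.

We do not determine $c(p)$ at intermediate values of $p$, and we do not know
whether unimodality, or most of the logarithmic factor, can be removed from
\eqref{eq:main-unimodal}. Nor do we address Vu's conjecture~\cite{Vu2021} that
for uniform signs, where no row can vanish, the decay is super-exponential.

\subsection*{Proof architecture}

We first replace the entries by multiples of Gaussian mixtures. This uses a
comparison of characteristic functions of the kind introduced by
Hal\'asz~\cite{Halasz1977} and applied to random matrices by Kahn, Koml\'os,
and Szemer\'edi~\cite{KKS1995}. The recursion in~\cite{HKS2025} thins one row
at a time. We instead contract all the entries simultaneously and
continuously. Let $t$ denote minus the logarithm of the mass of an entry at
zero.

For a set $I$ of $k$ rows, consider the squared minor energy
\begin{equation}\label{eq:def-SI}
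 S_I:=\sum_{J\in\binom{[n]}{k}}\Per\bigl(M[I,J]\bigr)^2,
 \qquad S_\varnothing=1.
\end{equation}
Chen~\cite{Chen2026} used this quantity, viewed as a positive semidefinite
quadratic form in one row, to bound the magnitude of the permanent. We only
need its kernel. Given the other rows, the event $S_I=0$ confines row $i$ to a
subgroup of $\Z^n$. This subgroup has corank at least $n-k+1$ unless
$S_{I\setminus\{i\}}=0$.

The main estimate says that the probability of a subgroup of corank $r$ has
logarithmic derivative at most $-r$ with respect to $t$. No constant is lost,
so the estimate can be summed over all $k$ rows. Writing $P_k$ for
$\Prob(S_I=0)$ in the i.i.d.\ case, we get
\[
 \frac{dP_k}{dt}\le-k(n-k+1)\,(P_k-P_{k-1}).
\]
Thus $P_n$ is at most the tail of a sum of independent exponential variables
with rates $k(n-k+1)$. The smallest rate is $n$, and the tail is at most
$(n-1)^2(1+nt)e^{-nt}$.

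\section{Probabilistic preliminaries}\label{sec:prelim}

We write $\ee(x):=e^{2\pi ix}$ and $\chi_X(\theta):=\E\,\ee(\theta X)$.
Relations involving derivatives of Lipschitz functions are meant almost
everywhere.

\subsection{Contracting a Gaussian mixture}\label{sec:contraction}

For $\tau>0$, let $w\in(0,1)$ solve $\sum_{m\in\Z}w^{m^2}=e^\tau$, and set
\[
 \gamma_\tau(m):=e^{-\tau}w^{m^2},\qquad
 \sigma_\tau^2:=\sum_{m\in\Z}m^2\gamma_\tau(m).
\]
For $\tau\le0$, let $\gamma_\tau$ be the point mass at zero. The laws
\eqref{eq:def-mixture} are exactly the averages $\E\gamma_T$, where $T$ is a
random variable with values in $[0,\infty)$.

Fix such a $T$. For $u\ge0$, let $\Prob_u$ be a law under which the pairs
$(T_j,Y_j)$ are independent, each $T_j$ is a copy of $T$, and $Y_j$ has
conditional law $\gamma_{T_j-u}$ given $T_j$. Under $\Prob_0$, the $Y_j$ are
independent copies of the given mixture. Put
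\begin{equation}\label{eq:def-ah}
 a(u):=\Prob_u(Y_1=0),\qquad
 h(u):=1-\frac{\Prob(T\le u)}{a(u)},\qquad
 t(u):=\log\frac1{a(u)}.
\end{equation}
The function $a$ is positive and nondecreasing, and $a(u)\to1$ as
$u\to\infty$. Also $0\le h\le1$. Finally, define
\[
 Z_j:=
 \begin{cases}
 1-Y_j^2/\sigma_{T_j-u}^2,&T_j>u,\\
 0,&T_j\le u.
 \end{cases}
\]

\begin{lemma}\label{lem:derivative}
Let $Y=(Y_1,\dots,Y_N)$ and $E\subseteq\Z^N$. Then $u\mapsto\Prob_u(Y\in E)$
is Lipschitz, and
\begin{equation}\label{eq:derivative}
 \frac{d}{du}\Prob_u(Y\in E)=\E_u\Bigl(\1_{\{Y\in E\}}\sum_{j=1}^NZ_j\Bigr).
\end{equation}
In particular, $a'=ha$ and $t'=-h$.
\end{lemma}

\begin{proof}
For $\tau>0$ we have $d\tau/d\log w=\sigma_\tau^2$, so
\[
 \partial_\tau\gamma_\tau(m)
 =\gamma_\tau(m)\bigl(m^2/\sigma_\tau^2-1\bigr).
\]
The absolute values of these derivatives sum over $m$ to at most $2$, and
$\gamma_\tau(m)$ is continuous at $\tau=0$. Hence, for fixed $T_1,\dots,T_N$
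and fixed $y\in\Z^N$, the product $\prod_j\gamma_{T_j-u}(y_j)$ is Lipschitz in
$u$. Its derivative is the same product multiplied by the value of
$\sum_jZ_j$ at $Y=y$.

Integrate this identity over an interval of $u$, sum over $y\in E$, and
average over the $T_j$. Since $\E_u\abs{Z_j}\le2$, Fubini's theorem gives the
Lipschitz property and \eqref{eq:derivative}. For $N=1$ and $E=\{0\}$, the
right side of \eqref{eq:derivative} is $a(u)-\Prob(T\le u)=h(u)a(u)$.
\end{proof}

\subsection{A covariance inequality}

The next lemma is a form of the sublattice monotonicity of Regev and
Stephens-Davidowitz~\cite{RSD2017}. We include a proof, which uses duplicate
variables as in Ginibre~\cite{Ginibre1970}.

\begin{lemma}\label{lem:covariance}
Let $Y\in\Z^N$ have independent coordinates with laws
$\gamma_{\tau_1},\dots,\gamma_{\tau_N}$, where every $\tau_j>0$. For every
subgroup $\Gamma\subseteq\Z^N$ and every $v\in\R^N$,
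\begin{equation}\label{eq:covariance}
 \E\bigl(\langle v,Y\rangle^2\mid Y\in\Gamma\bigr)\le\E\langle v,Y\rangle^2.
\end{equation}
\end{lemma}

\begin{proof}
The mass function of $Y$ is proportional to $\rho(x)=\prod_jw_j^{x_j^2}$, and
\[
 \rho(x)\rho(y)=\sqrt{\rho(x+y)\rho(x-y)}.
\]
The map $(x,y)\mapsto(x+y,x-y)$ is a bijection from $\Z^N\times\Gamma$ onto
the set of pairs of integer vectors that are congruent modulo $2\Gamma$. Since
$\langle v,x\rangle^2-\langle v,y\rangle^2
=\langle v,x+y\rangle\langle v,x-y\rangle$, it follows that
\[
 \sum_{\substack{x\in\Z^N\\y\in\Gamma}}\rho(x)\rho(y)
 \bigl(\langle v,x\rangle^2-\langle v,y\rangle^2\bigr)
 =\sum_{C\in\Z^N/2\Gamma}
 \Bigl(\sum_{z\in C}\sqrt{\rho(z)}\,\langle v,z\rangle\Bigr)^2\ge0.
\]
All the series converge absolutely. Dividing by
$\sum_{x\in\Z^N}\rho(x)\sum_{y\in\Gamma}\rho(y)$ gives \eqref{eq:covariance}.
\end{proof}

\subsection{A logarithmic derivative estimate for subgroups}

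\begin{theorem}\label{thm:subgroup}
Let $K\subseteq[N]$, possibly empty, and let $\Gamma\subseteq\Z^N$ be a
subgroup containing no nonzero vector supported in $K$. Then, for every
$u\ge0$,
\begin{equation}\label{eq:subgroup}
 \E_u\Bigl(\1_{\{Y\in\Gamma\}}\sum_{j=1}^NZ_j\Bigr)
 \ge\abs K\,h(u)\,\Prob_u(Y\in\Gamma).
\end{equation}
\end{theorem}

\begin{proof}
Condition on $T_1,\dots,T_N$, and let $U:=\{j:T_j>u\}$. The vector $Y$ is
supported in $U$. The real span of $\Gamma\cap\Z^U$ meets $\R^{U\cap K}$ only
at zero. Indeed, both subspaces are rational, so a nontrivial intersection
would contain a nonzero element of $\Gamma$. This span therefore has dimension
at most $\abs U-\abs{U\cap K}$.

Let $\Sigma$ be the second moment matrix of $(Y_j/\sigma_{T_j-u})_{j\in U}$,
conditionally also on $Y\in\Gamma$. Lemma~\ref{lem:covariance} gives
$0\preceq\Sigma\preceq\Id$, and the rank of $\Sigma$ is at most the dimension
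just bounded. Hence the conditional expectation of $\sum_jZ_j$ is
\[
 \abs U-\tr\Sigma\ge\abs{U\cap K}.
\]
Multiplying by the conditional probability of $Y\in\Gamma$ and averaging over
the $T_j$, we obtain
\begin{equation}\label{eq:active}
 \E_u\Bigl(\1_{\{Y\in\Gamma\}}\sum_{j=1}^NZ_j\Bigr)
 \ge\sum_{j\in K}\Prob_u(Y\in\Gamma,\ T_j>u).
\end{equation}

Fix $j\in K$, and let $Y^\circ$ be $Y$ with its $j$th coordinate set to zero.
It is independent of $(T_j,Y_j)$, and it equals $Y$ when $T_j\le u$. By
\eqref{eq:def-ah},
\[
\begin{aligned}
 \Prob_u(Y\in\Gamma,\ T_j\le u)
 &=(1-h(u))\,a(u)\,\Prob_u(Y^\circ\in\Gamma)\\
 &=(1-h(u))\,\Prob_u(Y\in\Gamma,\ Y_j=0)\\
 &\le(1-h(u))\,\Prob_u(Y\in\Gamma).
\end{aligned}
\]
So each term on the right of \eqref{eq:active} is at least
$h(u)\Prob_u(Y\in\Gamma)$.
\end{proof}

\subsection{Comparison with sums of exponential variables}

Given positive rates $r_1,\dots,r_n$, let $\zeta_1,\dots,\zeta_n$ be
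independent exponential variables with these rates. For $s\ge0$, put
\[
 G_0(s):=0,\qquad G_k(s):=\Prob(\zeta_1+\dots+\zeta_k>s).
\]
Then $G_k(0)=1$ and $G_k'=-r_k(G_k-G_{k-1})$ for $1\le k\le n$.

\begin{lemma}\label{lem:ode}
Let $P:[0,\infty)\to[0,1]$ be Lipschitz, and suppose that
\[
 P'(u)\ge r_k\,h(u)\bigl(P(u)-G_{k-1}(t(u))\bigr).
\]
Then $P(u)\le G_k(t(u))$ for all $u\ge0$.
\end{lemma}

\begin{proof}
Let $\Delta(u):=P(u)-G_k(t(u))$. Since $t'=-h$, the hypothesis gives
$\Delta'\ge r_kh\Delta$. Since $a'=ha$, the function $\Delta a^{-r_k}$ is
nondecreasing. As $u\to\infty$, both $a(u)$ and $G_k(t(u))$ tend to one, so
its limit is at most zero. Hence $\Delta\le0$.
\end{proof}

\section{Propagation of vanishing probabilities}\label{sec:propagation}

This section treats Gaussian mixtures. We allow each entry to carry a nonzero
multiplier, which will be needed for general entry laws.

\begin{proposition}\label{prop:mixture}
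Let $Y_{ij}$ be independent copies of a Gaussian mixture with mass $q$ at
zero, and let $b_{ij}$ be nonzero real numbers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ge2$ and $M=(b_{ij}Y_{ij})_{i,j\le n}$, then
\begin{equation}\label{eq:prop-per}
 \Prob\bigl(\Per(M)=0\bigr)\le(n-1)^2\bigl(1+n\log(1/q)\bigr)q^n.
\end{equation}
\item If $A$ is a symmetric $2n\times2n$ matrix with $A_{ij}=b_{ij}Y_{ij}$ for
$i<j$, then
\begin{equation}\label{eq:prop-haf}
 \Prob\bigl(\Haf(A)=0\bigr)\le(2n-1)q^n.
\end{equation}
\end{enumerate}
Part \textup{(a)} also holds for the determinant, and part \textup{(b)} for
the Pfaffian of a skew-symmetric matrix.
\end{proposition}

We apply the contraction of Section~\ref{sec:contraction} to the variables
$Y_{ij}$, and write $Z_{ij}$ for the corresponding variables in
\eqref{eq:derivative}. The proof is written for permanents and hafnians. For
determinants and Pfaffians, the only change is a sign in the proof of
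Lemma~\ref{lem:kernel}.

\subsection{The kernel of the energy}

The permanent and hafnian of an empty matrix equal one. Part (a) below is the
usual extension step for minors; compare \cite{TaoVu2009} and
\cite[Section~4]{HKS2025}.

\begin{lemma}\label{lem:kernel}
Let $1\le k\le n$. The following hold over any field.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that a $(k-1)\times n$ matrix has a submatrix of order $k-1$
with nonzero permanent. There is a set $K$ of $n-k+1$ columns such that
appending any nonzero row supported in $K$ creates a submatrix of order $k$
with nonzero permanent.
\item Suppose that a symmetric matrix of order $n+k-1$ has a principal
submatrix of order $2k-2$ with nonzero hafnian. There is a set $K$ of $n-k+1$
indices with the following property. Adjoining an index $v$ whose off-diagonal
row is nonzero and supported in $K$ creates a principal submatrix of order
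$2k$ that contains $v$ and has nonzero hafnian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the column set of the given submatrix, and let $K$ be its
complement. In both cases $\abs K=n-k+1$. Suppose that the new row $x$
vanishes on $J$ and that $x_j\ne0$. Expand along this row. In case (a), the
permanent on the columns $J\cup\{j\}$ is $x_j$ times the given permanent. In
case (b), the hafnian on $J\cup\{j,v\}$ is $x_j$ times the given hafnian.
\end{proof}

\subsection{A one-step differential inequality}

For $I\subseteq[n]$, let $S_I$ be as in \eqref{eq:def-SI}, and put
$P_I(u):=\Prob_u(S_I=0)$. For $V\subseteq[2n]$ with $\abs V=n+k$ and
$0\le k\le n$, put
\[
 \widetilde S_V:=\sum_{J\in\binom V{2k}}\Haf\bigl(A[J,J]\bigr)^2,
 \qquad
 \widetilde P_V(u):=\Prob_u(\widetilde S_V=0).
\]
Thus $P_\varnothing=0$, and $\widetilde P_V=0$ when $\abs V=n$.

\begin{lemma}\label{lem:one-step}
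Let $1\le k\le n$, $\abs I=k$ and $\abs V=n+k$. Then
\begin{align}
 P_I'&\ge(n-k+1)\,h\sum_{i\in I}\bigl(P_I-P_{I\setminus\{i\}}\bigr),
 \label{eq:step-per}\\
 \widetilde P_V'&\ge\frac{n-k+1}{2}\,h\sum_{v\in V}
 \bigl(\widetilde P_V-\widetilde P_{V\setminus\{v\}}\bigr).
 \label{eq:step-haf}
\end{align}
\end{lemma}

\begin{proof}
Fix $i\in I$, and condition on all rows other than $i$. Every minor in $S_I$
is a real linear form in $(Y_{i1},\dots,Y_{in})$. The event $S_I=0$ therefore
says that this vector lies in a subgroup $\Gamma\subseteq\Z^n$.

If $S_{I\setminus\{i\}}\ne0$, then Lemma~\ref{lem:kernel}(a) and the
assumption $b_{ij}\ne0$ allow us to apply Theorem~\ref{thm:subgroup} with
$\abs K=n-k+1$. Otherwise we apply it with $K=\varnothing$. Averaging over the
other rows gives
\[
\begin{aligned}
 \E_u\Bigl(\1_{\{S_I=0\}}\sum_{j=1}^nZ_{ij}\Bigr)
 &\ge(n-k+1)\,h\,\Prob_u\bigl(S_I=0,\ S_{I\setminus\{i\}}\ne0\bigr)\\
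 &\ge(n-k+1)\,h\,\bigl(P_I-P_{I\setminus\{i\}}\bigr).
\end{aligned}
\]
Summing over $i\in I$ and using Lemma~\ref{lem:derivative} proves
\eqref{eq:step-per}.

For \eqref{eq:step-haf}, index the variables by unordered pairs. Fix $v\in V$,
and condition on all pairs not containing $v$. If some hafnian in
$\widetilde S_V$ that avoids $v$ is nonzero, the event $\widetilde S_V=0$ is
conditionally empty. Otherwise this event says that
$(Y_{vj})_{j\in V\setminus\{v\}}$ lies in a subgroup. Arguing as above with
Lemma~\ref{lem:kernel}(b), we get
\[
 \E_u\Bigl(\1_{\{\widetilde S_V=0\}}\sum_{j\in V\setminus\{v\}}Z_{vj}\Bigr)
 \ge(n-k+1)\,h\,\bigl(\widetilde P_V-\widetilde P_{V\setminus\{v\}}\bigr).
\]
Summing over $v\in V$ counts each pair twice, so the left sides add up to
$2\widetilde P_V'$.
\end{proof}

\subsection{Accumulating the rates}

\begin{proof}[Proof of Proposition~\ref{prop:mixture}]
Write $s:=t(0)=\log(1/q)$.

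For (a), take $r_k=k(n-k+1)$. Induction on $k$, using \eqref{eq:step-per} and
Lemma~\ref{lem:ode}, shows that $P_I(u)\le G_k(t(u))$ whenever $\abs I=k$. In
particular,
\[
 \Prob\bigl(\Per(M)=0\bigr)\le G_n(s).
\]
Here $r_1=r_n=n$, so $\Prob(\zeta_1+\zeta_n>x)=(1+nx)e^{-nx}$ for $x\ge0$.
Conditioning on $W:=\sum_{k=2}^{n-1}\zeta_k$, we find
\[
 G_n(s)\le(1+ns)\,e^{-ns}\,\E e^{nW}.
\]
On $\{W>s\}$ we have used $1\le e^{n(W-s)}$. Since $r_k-n=(k-1)(n-k)$,
\[
 \E e^{nW}=\prod_{k=2}^{n-1}\frac{r_k}{r_k-n}
 =\prod_{k=2}^{n-1}\frac{k(n-k+1)}{(k-1)(n-k)}=(n-1)^2.
\]
This proves \eqref{eq:prop-per}.

For (b), take $r_k=(n+k)(n-k+1)/2$. The same induction with
\eqref{eq:step-haf} gives $\Prob(\Haf(A)=0)\le G_n(s)$. Now $r_n=n$ and
$r_k-n=(n+k-1)(n-k)/2$. Conditioning on $\zeta_1,\dots,\zeta_{n-1}$ yields
\[
 G_n(s)\le e^{-ns}\prod_{k=1}^{n-1}\frac{(n+k)(n-k+1)}{(n+k-1)(n-k)}
 =(2n-1)\,e^{-ns},
\]
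which is \eqref{eq:prop-haf}.
\end{proof}

\section{The Fourier comparison}\label{sec:fourier}

\subsection{Replacing the entries}

\begin{lemma}\label{lem:replace}
Let $f$ be a real polynomial whose variables are covered by sets
$E_1,\dots,E_r$, possibly overlapping. Suppose that, for each $i$, $f$ is a
linear form in the variables of $E_i$ when the other variables are fixed. Let
$X$ and $X'$ be random vectors with independent coordinates such that
\[
 \abs{\chi_{X_j}(\theta)}\le\chi_{X'_j}(\theta)
 \qquad\text{for all $j$ and all $\theta\in\R$}.
\]
Then $\abs{\chi_{f(X)}(\theta)}\le\chi_{f(X')}(\theta)$ for all $\theta$, and
\begin{equation}\label{eq:replace}
 Q\bigl(f(X)\bigr)\le\Prob\bigl(f(X')=0\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $X$ and $X'$ independent. Let $X^{(i)}$ agree with $X'$ on
$E_1\cup\dots\cup E_i$ and with $X$ elsewhere. The vectors $X^{(i-1)}$ and
$X^{(i)}$ agree outside $E_i$. Conditionally on those coordinates, $f$ has the
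form $\sum_{j\in E_i}c_jx_j$, and
\[
 \prod_{j\in E_i}\abs{\chi_{X^{(i-1)}_j}(\theta c_j)}
 \le\prod_{j\in E_i}\chi_{X'_j}(\theta c_j).
\]
Averaging gives
$\abs{\chi_{f(X^{(i-1)})}(\theta)}\le\chi_{f(X^{(i)})}(\theta)$. Applying this
for $i=1,\dots,r$ proves the first claim. The second follows from the
inversion formula
\[
 \Prob(W=z)=\lim_{L\to\infty}\frac1{2L}\int_{-L}^L
 \ee(-\theta z)\chi_W(\theta)\,d\theta.\qedhere
\]
\end{proof}

For the permanent and determinant, the sets $E_i$ are the rows. For the
hafnian and Pfaffian, $E_i$ consists of the pairs containing the index $i$.

\subsection{Majorants for the entry laws}

For $0<p\le1$, set
\begin{equation}\label{eq:def-psi}
 \psi_p(\theta):=\Bigl(1+\frac{p^{-2}-1}{3}\sin^2(\pi\theta)\Bigr)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:geometric}
For every $\kappa\ge0$, both $(1+\kappa\sin^2\pi\theta)^{-1}$ and
$(1+\kappa\sin^2\pi\theta)^{-1/2}$ are characteristic functions of Gaussian
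mixtures. The first mixture has mass $(1+\kappa)^{-1/2}$ at zero.
\end{lemma}

\begin{proof}
The case $\kappa=0$ is the point mass at zero. For $\beta>0$, the identity
\[
 e^{-\beta\abs m}=\int_0^\infty\frac{\beta}{2\sqrt\pi}\,
 x^{-3/2}e^{-\beta^2/(4x)}e^{-xm^2}\,dx
\]
shows that the law proportional to $e^{-\beta\abs m}$ is a Gaussian mixture.
Its characteristic function is $(1+\kappa\sin^2\pi\theta)^{-1}$ with
$\kappa=\sinh^{-2}(\beta/2)$, and its mass at zero is
$\tanh(\beta/2)=(1+\kappa)^{-1/2}$. The claim for the square root follows from
\[
 (1+x)^{-1/2}=\frac2\pi\int_0^{\pi/2}\frac{d\phi}{1+x\sin^2\phi},
\]
since an average of Gaussian mixtures is again a Gaussian mixture.
\end{proof}

\begin{lemma}\label{lem:general-majorant}
Let $X$ be a real random variable with $Q(X)\le p$, where $1/2\le p<1$. Let
$Y$ have characteristic function $(1+2p(1-p)\sin^2\pi\theta)^{-1}$. There is a
nonzero real random variable $B$, independent of $Y$, such that
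$\abs{\chi_X}\le\chi_{BY}$.
\end{lemma}

\begin{proof}
Let $X^*$ be an independent copy of $X$, and write $p_0=Q(X)$. The probability
that $X=X^*$ is at most $1/2$ if $p_0\le1/2$, and at most $p_0^2+(1-p_0)^2$
otherwise. In both cases $\Prob(X\ne X^*)\ge2p(1-p)$.

Let $B$ have the law of $X-X^*$ conditioned to be nonzero. Then
\[
 \abs{\chi_X(\theta)}^2=1-2\,\Prob(X\ne X^*)\,\E\sin^2(\pi\theta B).
\]
Using $\sqrt{1-2x}\le1-x$ and then $1-x\le(1+x)^{-1}$, we obtain
\[
 \abs{\chi_X(\theta)}\le\E\bigl(1-2p(1-p)\sin^2(\pi\theta B)\bigr)
 \le\E\,\chi_Y(\theta B)=\chi_{BY}(\theta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unimodal-majorant}
If $X$ is integer-valued and unimodal with $Q(X)\le p$, then
$\abs{\chi_X}\le\psi_p$. Moreover,
\begin{equation}\label{eq:psi-mean}
 p\le\int_0^1\psi_p(\theta)\,d\theta\le2p\log(e/p).
\end{equation}
\end{lemma}

\begin{proof}
First let $X$ be uniform on $L$ consecutive integers, and put $x=\pi\theta$.
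We show that $\abs{\chi_X}\le\psi_{1/L}$. This is immediate when $\sin(Lx)=0$.
Otherwise $\abs{\chi_X(\theta)}=\abs{\sin(Lx)/(L\sin x)}$, and the claim is
equivalent to
\begin{equation}\label{eq:cosecant}
 \frac{L^2}{\sin^2(Lx)}-\frac1{\sin^2x}\ge\frac{L^2-1}{3}.
\end{equation}
We may assume that $\abs x\le\pi/2$. Replacing $x$ by its residue of least
absolute value modulo $\pi/L$ does not increase the left side, so we may
assume that $0<\abs x\le\pi/(2L)$. Now \eqref{eq:cosecant} follows term by
term from
\[
 \frac1{\sin^2y}=\sum_{k\in\Z}\frac1{(y-k\pi)^2}
 =\frac1{y^2}+\frac13+\sum_{j\ge1}d_jy^{2j},\qquad 0<\abs y<\pi,
\]
in which every $d_j$ is positive.

For general unimodal $X$ and $0<y<Q(X)$, the set $\{m:\Prob(X=m)>y\}$ is an
interval of integers, of size $L(y)$ say. The law of $X$ is the mixture of the
uniform laws on these intervals with weights $L(y)\,dy$. Under this mixing
law, $\E(1/L)=Q(X)\le p$. With $\eta=\frac13\sin^2(\pi\theta)$, the function
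\[
 x\longmapsto\psi_x(\theta)=\frac{x}{\sqrt{\eta+(1-\eta)x^2}}
\]
is nondecreasing and concave. Jensen's inequality therefore gives
\[
 \abs{\chi_X(\theta)}\le\E\,\psi_{1/L}(\theta)\le\psi_p(\theta).
\]

Finally, \eqref{eq:def-psi} gives $p\le\psi_p\le1$. For
$0<\abs\theta\le1/2$ it also gives
$\psi_p(\theta)\le\sqrt3\,p/\abs{\sin\pi\theta}\le p/\abs\theta$. Hence the
integral in \eqref{eq:psi-mean} is at most
$2\int_0^1\min\{1,p/\theta\}\,d\theta=2p\log(e/p)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main-proof}

\subsection{Point probabilities}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hafnian}]
Suppose first that $p\ge1/2$. By Lemmas~\ref{lem:replace}
and~\ref{lem:general-majorant}, it suffices to bound the probability of
vanishing when the entries are $B_{ij}Y_{ij}$, with all these variables
independent and every $B_{ij}$ nonzero. By Lemma~\ref{lem:geometric}, the
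$Y_{ij}$ are copies of a Gaussian mixture with mass
\[
 q=\bigl(1+2p(1-p)\bigr)^{-1/2}
\]
at zero. Condition on the $B_{ij}$ and apply Proposition~\ref{prop:mixture}.
Since $\log(1/q)\le1$ and $(n-1)^2(n+1)\le n^3$, this proves
\eqref{eq:main-general} and the first bound of Theorem~\ref{thm:hafnian}.

If the entries are unimodal, use Lemma~\ref{lem:unimodal-majorant} instead.
The new entries are independent copies of the Gaussian mixture with
characteristic function $\psi_p$. Its mass $q$ at zero satisfies
$p\le q\le2p\log(e/p)$, by \eqref{eq:psi-mean}. Hence
\[
 (n-1)^2\bigl(1+n\log(1/q)\bigr)q^n
 \le n^3\log(e/p)\bigl(2p\log(e/p)\bigr)^n.
\]
Proposition~\ref{prop:mixture} now gives \eqref{eq:main-unimodal} and the
second bound of Theorem~\ref{thm:hafnian}.
\end{proof}

In the unimodal case the comparison matrix has integer entries. The
probability that its permanent vanishes is therefore the integral of its
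characteristic function over $[0,1]$. The pointwise part of
Lemma~\ref{lem:replace} gives the stronger estimate
\begin{equation}\label{eq:L1}
 \int_0^1\abs{\chi_{\Per(M_n)}(\theta)}\,d\theta\le n^3(2p)^n\log^{n+1}(e/p).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mixture}]
The lower bound is the probability of a zero first row. By Poisson summation,
every $\gamma_\tau$ has a nonnegative characteristic function, and so does
$Y$. Lemma~\ref{lem:replace}, with $X'$ distributed as $X$, gives
$Q(\Per(M_n))=\Prob(\Per(M_n)=0)$. Now apply \eqref{eq:prop-per}.
\end{proof}

\subsection{Prime values}

Let $\Lambda$, $\mu$ and $\varphi$ be the functions of von Mangoldt, M\"obius
and Euler, with $\Lambda(0)=0$. We use the classical estimates of
Siegel--Walfisz and Vinogradov in the following form.

\begin{theorem}[{\cite[Chapters~25 and~26]{Davenport}}]\label{thm:vinogradov}
Fix $C>0$. For a large integer $N$, put $R=(\log N)^C$ and
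$D(\beta)=\sum_{m=1}^N\ee(m\beta)$. If $\theta\equiv b/d+\beta\pmod1$ with
$(b,d)=1$, $d\le R$ and $\abs\beta\le R/N$, then
\[
 \sum_{m=1}^N\Lambda(m)\ee(m\theta)
 =\frac{\mu(d)}{\varphi(d)}D(\beta)+O\bigl(Ne^{-c\sqrt{\log N}}\bigr).
\]
For all other $\theta$, the sum is $O(N(\log N)^{4-C/2})$. The constant $c>0$
and the implied constants depend only on $C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Implied constants in this proof depend on $n$. Put $X:=\Per(M_n)$ and
$N:=n!\,H^n$, so that $\abs X\le N$. By \eqref{eq:L1},
\begin{equation}\label{eq:L1-fixed}
 Q(X)\le\int_0^1\abs{\chi_X(\theta)}\,d\theta
 =O\bigl(N^{-1}(\log N)^{n+1}\bigr).
\end{equation}
Take $C=2n+12$ in Theorem~\ref{thm:vinogradov}, and define
\[
 c_d(m):=\sum_{\substack{b\bmod d\\(b,d)=1}}\ee(-bm/d),\qquad
 \Lambda_R(m):=\sum_{d\le R}\frac{\mu(d)}{\varphi(d)}\,c_d(m).
\]

The exponential sum of $\Lambda_R$ over $1\le m\le N$ is the sum of
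$\frac{\mu(d)}{\varphi(d)}D(\theta-b/d)$ over at most $R^2$ reduced fractions.
At most one of these fractions is at distance less than $1/(2R^2)$ from
$\theta$ modulo one, and the others contribute $O(R^4)$ in total. That one
fraction contributes $O(N/R)$ unless its distance from $\theta$ is at most
$R/N$. Theorem~\ref{thm:vinogradov} therefore gives
\begin{equation}\label{eq:uniform-approx}
 \sup_\theta\,\abs{\sum_{m=1}^N\bigl(\Lambda(m)-\Lambda_R(m)\bigr)\ee(m\theta)}
 =O\bigl(N(\log N)^{-n-2}\bigr).
\end{equation}
By Fourier inversion, \eqref{eq:L1-fixed} and \eqref{eq:uniform-approx}, for
each choice of sign,
\[
 \sum_{m=1}^N\bigl(\Lambda(m)-\Lambda_R(m)\bigr)\Prob(X=\pm m)
 =O\bigl(1/\log N\bigr).
\]
The function $\Lambda_R$ is even, and
$\abs{\Lambda_R(0)}\,\Prob(X=0)\le R\,Q(X)=o(1)$. Hence
\begin{equation}\label{eq:model}
 \E\Lambda(\abs X)=\E\Lambda_R(X)+o(1).
\end{equation}

We next evaluate the right side. Let $\alpha_\ell$ be the probability that all
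maximal permanents of a uniform $(n-1)\times n$ matrix over $\F_\ell$ vanish.
Expose its rows in order. If the first $k-1$ rows have a nonzero maximal
permanent, Lemma~\ref{lem:kernel}(a) shows that the first $k$ rows fail to
have one with probability at most $\ell^{-(n-k+1)}$. Thus
\begin{equation}\label{eq:alpha}
 \alpha_\ell\le\sum_{j=2}^n\ell^{-j}<\frac1{\ell(\ell-1)}.
\end{equation}
Expansion along the last row gives
$\delta_\ell=\alpha_\ell+(1-\alpha_\ell)/\ell$. The mean of $c_\ell(\Per)$
over matrices modulo $\ell$ is therefore
$\ell\delta_\ell-1=(\ell-1)\alpha_\ell$, and
\[
 \mathfrak S:=\prod_\ell\frac{1-\delta_\ell}{1-1/\ell}
 =\prod_\ell(1-\alpha_\ell).
\]
By \eqref{eq:alpha}, this product converges absolutely and is positive.

The law of $M_n$ modulo $d$ is within $O(d/H)$ of uniform in total variation,
and $\abs{c_d}\le\varphi(d)$. The Chinese remainder theorem now yields
\[
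 \E\Lambda_R(X)=\sum_{d\le R}\mu(d)\prod_{\ell\mid d}\alpha_\ell+O(R^2/H)
 =\mathfrak S+o(1).
\]
Together with \eqref{eq:model}, this gives
$\E\Lambda(\abs X)=\mathfrak S+o(1)$.

It remains to remove the weight. By \eqref{eq:L1-fixed}, the probability that
$\abs X$ is a proper prime power or is at most $N(\log N)^{-n-3}$ is
$O((\log N)^{-2})$. These values contribute $o(1)$ to $\E\Lambda(\abs X)$. At
every remaining prime up to $N$, the weight equals $(1+o(1))\log N$. Hence
\[
 \Prob\bigl(\abs X\text{ is prime}\bigr)=\frac{\mathfrak S+o(1)}{\log N},
\]
and the theorem follows because $\log N=n\log H+O(1)$.
\end{proof}

\end{document}
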